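\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\Aut{\mathrm{Aut}}
\newcommand\EFG{\mathrm{EFG}}
\newcommand\size{\operatorname{size}}
\newcommand\ZZ{\mathbb Z}
\newcommand\EE{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\sF{\mathcal F}
\newcommand\sG{\mathcal G}
\newcommand\sH{\mathcal H}
\newcommand\sI{\mathcal I}
\newcommand\sK{\mathcal K}
\newcommand\sL{\mathcal L}
\newcommand\sN{\mathcal N}
\newcommand\sR{\mathsf R}
\newcommand\Ga{\Gamma}
\newcommand\La{\Lambda}
\newcommand\Si{\Sigma}
\newcommand\g{\gamma}
\newcommand\si{\sigma}
\newcommand\ka{\kappa}
\newcommand\eps{\epsilon}
\newcommand\id{\mathbf 1}
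\newcommand\oo{\infty}
\newcommand\normal{\trianglelefteq}
\newcommand\ghf{graph height function}

\title{Height functions, amenability, and quasi-isometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grimmett and Li constructed harmonic \ghf s on the Cayley graphs of
infinite, finitely generated, elementary amenable groups, using the action
of the group on the graph. We show for two wide families of such groups
that large-scale geometry alone is enough. Every transitive graph
quasi-isometric to a member of either family has a harmonic \ghf, whose
increments are preserved by a finite-index subgroup of the full
automorphism group.

The first family consists of the extensions, with nilpotent kernel, of
elementary amenable groups whose isoperimetric profile in balls is linear.
It contains all nilpotent-by-polycyclic groups, the amenable linear groups
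in every characteristic, and many groups that are not virtually solvable.
The second consists of wreath products over the same base groups, with any
infinite, finitely generated, amenable group of lamps. In particular, a
group quasi-isometric to a member of either family is virtually indicable.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\part{Background and overview}

\section{Introduction}

\subsection{Background}

A \ghf\ is a substitute, on a general transitive graph, for a coordinate of
$\ZZ^d$. It was introduced by Grimmett and Li \cite{GLloc} in order to
define bridges. They showed that, in the presence of a unimodular \ghf,
bridges and self-avoiding walks have the same growth rate, and they deduced
locality and approximation theorems for the connective constant.

In \cite[Thm 4.1]{GL} they proved that the Cayley graphs of an infinite,
finitely generated, elementary amenable group $\Ga$ have harmonic \ghf s.
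The journal version of that paper covers all \emph{virtually indicable}
groups, that is, groups with a finite-index subgroup that maps onto $\ZZ$.
The height function comes from such a homomorphism, so it is essential
that $\Ga$ act on the graph. We consider transitive graphs that are only
quasi-isometric to $\Ga$. Their symmetries may differ greatly from $\Ga$.
For example, Dyubina \cite{Dy} found a group quasi-isometric to
$\ZZ\wr\ZZ$ that is not virtually solvable.

The closest earlier work is by Shalom \cite{Sh}. He proved that a group
quasi-isometric to an infinite amenable group with his property
$H_{\mathrm{FD}}$ is virtually indicable. This property holds for
polycyclic groups \cite{Sh}, for solvable groups of finite Pr\"ufer rank
\cite{CT}, and for further examples \cite{BZ,EZ}. It fails already for
$\ZZ\wr\ZZ$, see \cite{Sh}. Stronger rigidity is known for lamplighter
groups over $\ZZ$ with finite lamps \cite{EFW}, and has been announced for
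polycyclic groups \cite{OA2}.

\subsection{Existence of height functions}

Call a group \emph{controlled} if the ball of radius $R$ has Dirichlet
eigenvalue $O(R^{-2})$. Polycyclic groups are examples. We prove that every
transitive graph quasi-isometric to $\Ga$ has a harmonic \ghf\ in the
following two cases.
\begin{enumerate}[(a)]
\item (Theorem \ref{main}(a)) $\Ga$ is elementary amenable, and has a
nilpotent normal subgroup with controlled quotient.
\item (Theorem \ref{main}(b)) $\Ga=A\wr Q$, where $A$ is infinite and
amenable, and $Q$ is infinite, elementary amenable, and controlled.
\end{enumerate}
The increments are invariant under a finite-index subgroup of the whole
automorphism group, which is a stronger conclusion than that of \cite{GL}
even for the Cayley graphs of $\Ga$. Corollary \ref{cor:quot} is a common
extension of this result and \cite[Thm 4.1]{GL}.

\subsection{Limits of the results}

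The conclusion is false for general amenable, virtually indicable groups
(Proposition \ref{prop:neg}). We have not been able to decide whether it
holds for all elementary amenable groups, or for all solvable groups.

Notation is collected in Section \ref{sec:not}, and height functions are
reviewed in Section \ref{sec:ht}. The results are stated in Sections
\ref{sec:main} and \ref{sec:neg}. Sections \ref{sec:abs} and \ref{sec:ent}
contain the tools for the main theorem, whose two parts are proved in
Sections \ref{sec:pfa} and \ref{sec:pfb}.

\section{Graphs, groups, and cocycles}\label{sec:not}

\subsection{Graphs}

Write $\sG$ for the class of infinite, connected, locally finite, simple,
vertex-transitive graphs. A graph $G\in\sG$ has vertex-set $V$, origin
$\id$, and metric $d$. Under pointwise convergence, $\Aut(G)$ is a locally
compact group with compact open vertex-stabilizers. A subgroup is called
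\emph{unimodular} if its closure is. By a theorem of Soardi and Woess
\cite{SW}, if $G$ is amenable then $\Aut(G)$ is amenable and unimodular.

A \emph{quasi-isometry} is a map $q$ such that, for some $C$, we have
$C^{-1}d(x,y)-C\le d(qx,qy)\le Cd(x,y)+C$, and every point of the target is
within distance $C$ of the image. Between graphs of bounded degree, such a
map has fibres of bounded size and preserves amenability.

\subsection{Groups}

A finitely generated group $\Ga$ is given a finite symmetric generating set
$S$, with word length $|\cdot|$ and balls $B_\Ga(R)$. A quotient $Q=\Ga/N$
is given the image of $S$, and $\bar g$ denotes the image of $g$. As in
\cite{GL}, $\EFG$ is the class of infinite, finitely generated, elementary
amenable groups. Its members are virtually indicable \cite{GL}, and each is
virtually nilpotent or has exponential growth \cite{Ch}.

\begin{definition}\label{def:con}
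A finitely generated group $Q$ is \emph{controlled} if there exists $C$
such that, for every $R\ge1$, some non-negative unit vector
$v\in\ell^2(Q)$ supported in $B_Q(R)$ satisfies
$\|v(\cdot\,s)-v\|\le C/R$ for all generators $s$.
\end{definition}

This is Tessera's condition of linear isoperimetric profile in balls. It
holds for virtually polycyclic groups, solvable Baumslag--Solitar groups,
and the groups $F\wr\ZZ$ with $F$ finite, see \cite{Te1,Te2}. Replacing
$v(x)$ by $v(x^{-1})$ gives the \emph{left version} of $v$, which is almost
invariant under left translation. The condition passes to a finite-index
subgroup: use $(\sum_tv(tx)^2)^{1/2}$, where $t$ runs over representatives
of the left cosets.

\subsection{Cocycles}

Hilbert spaces are real. A \emph{cocycle} for an orthogonal representation
$\pi$ is a map with $\beta(gg')=\beta(g)+\pi(g)\beta(g')$. We call $\pi$
and $\beta$ \emph{weakly mixing} if $\pi$ has no non-zero
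finite-dimensional invariant subspace. By the spectral theorem, no non-zero
compact operator then commutes with $\pi$. We use the mean ergodic theorem
in this form: if a contraction $P$ fixes no non-zero vector, then $1-P$ has
dense range, and the Ces\`aro means of $P^n$ tend strongly to $0$.

\section{Height functions}\label{sec:ht}

Let $G\in\sG$ and $\sH\le\Aut(G)$. A function $F$ on $V$ is
\emph{$\sH$-difference-invariant} if
$F(\alpha x)-F(\alpha y)=F(x)-F(y)$ for $\alpha\in\sH$ and $x,y\in V$. It is
\emph{harmonic} if $\nabla^2F(x):=\sum_{y\sim x}(F(y)-F(x))$ vanishes for
all $x$.

\begin{definition}[\cite{GLloc,GL}]
A \emph{\ghf} $(h,\sH)$ consists of a subgroup $\sH\le\Aut(G)$ with
finitely many orbits, and an $\sH$-difference-invariant $h:V\to\ZZ$ with
$h(\id)=0$, such that each vertex has a strictly higher and a strictly
lower neighbour. On a Cayley graph of $\Ga$, it is \emph{strong} if $\sH$
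is a finite-index normal subgroup of $\Ga$.
\end{definition}

We call $(h,\sH)$ \emph{full} if $\sH$ is a finite-index normal subgroup of
$\Aut(G)$. The next lemma is a form of the harmonic extension theorem of
\cite{GLcay}. We include its short proof.

\begin{lemma}\label{lem:harm}
Let $\La\le\Aut(G)$ be transitive and unimodular, and let $\sH\normal\La$
have finite index. If some unbounded $F:V\to\ZZ$ is
$\sH$-difference-invariant, then $G$ has a harmonic \ghf\ $(h,\sH)$.
\end{lemma}

\begin{proof}
Let $O$ be a set of representatives of the finitely many $\sH$-orbits. The
closure of $\sH$ is open and normal in that of $\La$. It is therefore
unimodular, and its vertex-stabilizers have equal Haar measure. The
mass-transport principle \cite[Sect.\ 8.2]{LP} gives
$\sum_{o\in O}\nabla^2f(o)=0$ for every $\sH$-difference-invariant $f$.

On the finite-dimensional space of rational $\sH$-invariant functions, the
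kernel of $\nabla^2$ consists of the constants. Its image is thus the whole
subspace of functions with zero sum over $O$. Hence
$\nabla^2F=\nabla^2f$ for some rational invariant $f$, and $F-f$ is
harmonic and non-constant.

The rational, harmonic, $\sH$-difference-invariant functions form a vector
space, which is preserved by $\La$. By transitivity, those that are
constant on a given vertex and its neighbours form a proper subspace.
Choose $h$ outside the finitely many subspaces given by the vertices of
$O$. Being harmonic, $h$ both increases and decreases at every vertex. Now
subtract $h(\id)$ and clear the denominators of the finitely many
increments.
\end{proof}

\part{Results}

\section{Graphs quasi-isometric to amenable groups}\label{sec:main}

\begin{theorem}\label{main}
Let $\Ga$ satisfy one of the following.
\begin{enumerate}[\rm(a)]
\item $\Ga\in\EFG$, and $\Ga/N$ is controlled for some nilpotent
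$N\normal\Ga$.
\item $\Ga=A\wr Q$, where $A$ is infinite, finitely generated, and
amenable, and $Q\in\EFG$ is controlled.
\end{enumerate}
Then every $G\in\sG$ that is quasi-isometric to $\Ga$ has a harmonic, full
\ghf.
\end{theorem}

The subgroup $N$ need not be finitely generated, and the extension need not
split. Part (a) covers every infinite, finitely generated, virtually
nilpotent-by-polycyclic group. By the theorems of Tits \cite{Ti} and
Lie--Kolchin--Mal'cev, these include the infinite, finitely generated,
amenable linear groups over any field. It also covers groups such as
$\ZZ\wr(F\wr\ZZ)$ with $F$ finite and non-solvable. By part (b), every
member of $\EFG$ embeds in a member for which the conclusion holds.

The height function is unimodular, since $\Aut(G)$ is. The bridge theorem
of \cite{GLloc} therefore applies, and the bridge constant of each such $G$
equals its connective constant.

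\begin{corollary}
A finitely generated group $\La$ quasi-isometric to a group as in Theorem
\ref{main} is virtually indicable, and each of its locally finite Cayley
graphs has a harmonic, strong \ghf.
\end{corollary}

\begin{proof}
If $(h,\sH)$ is full then $(h,\sH\cap\La)$ is strong. The restriction of
$h$ to $\sH\cap\La$ is a homomorphism, and it is non-zero because $h$ is
unbounded.
\end{proof}

It suffices that the hypothesis hold for a quotient of the graph.

\begin{corollary}\label{cor:quot}
Let $G\in\sG$, let $\La\le\Aut(G)$ be transitive and unimodular, and let
$\mathcal A\normal\La$. Suppose the simple graph $G/\mathcal A$ of
$\mathcal A$-orbits is quasi-isometric to a group as in Theorem \ref{main}.
Then $G$ has a harmonic \ghf\ $(h,\sH)$ with $\sH\normal\La$ of finite
index.
\end{corollary}

\begin{proof}
The group $\La$ acts transitively on $G/\mathcal A$. Take a full \ghf\ on
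$G/\mathcal A$, pull the function back to $V$ and the subgroup back to
$\La$, and apply Lemma \ref{lem:harm}.
\end{proof}

A virtually indicable group has an infinite, virtually abelian quotient.
The existence theorem of \cite{GL} is thus the case of Corollary
\ref{cor:quot} in which $\La$ acts freely and $\La/\mathcal A$ is virtually
abelian.

\section{Cayley graphs without height functions}\label{sec:neg}

The following observations show that virtual indicability cannot replace
the hypotheses of Theorem \ref{main}. Part (a) is a quick consequence of
work of Leemann and de la Salle. Part (b) uses Dyubina's exchange of lamp
groups \cite{Dy}; compare also \cite{Sh}. Let $\mathfrak G$ be the
Grigorchuk group, which is an infinite, finitely generated, amenable
torsion group, and let $D_\oo$ be the infinite dihedral group.

\begin{proposition}\label{prop:neg}\mbox{}
\begin{enumerate}[\rm(a)]
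\item All locally finite Cayley graphs of an infinite, finitely generated
group have \ghf s if and only if the group is virtually indicable.
\item The amenable group $\ZZ\wr\mathfrak G$ maps onto $\ZZ$, but is
quasi-isometric to a Cayley graph with no \ghf.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Sufficiency is in \cite{GL}. An infinite, finitely generated group that
is not virtually indicable is not virtually abelian. By
\cite[Thm 1.1]{LdlS}, it then has a locally finite Cayley graph whose only
automorphisms are the translations. A \ghf\ $(h,\sH)$ on this graph would
restrict to a non-zero homomorphism on the finite-index subgroup $\sH$.

(b) Since $\ZZ$ and $D_\oo$ have a common Cayley graph, so do
$\ZZ\wr\mathfrak G$ and $\La=D_\oo\wr\mathfrak G$. By (a), it is enough to
show that any homomorphism $\chi:\sH\to\ZZ$ is zero when $\sH\normal\La$
has finite index $k$. Pick $g\ne\id$ in $\sH\cap\mathfrak G$. Let $a$ be a
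reflection and $t$ a translation in the same copy of $D_\oo$. The element
$aga^{-1}g^{-1}\in\sH$ conjugates $t^k$ to $t^{-k}$, so $\chi(t^k)=0$.
Every element of $\La$ has a positive power that is a product of such
elements $t^k$.
\end{proof}

An infinite, finitely presented, simple amenable group is constructed in
the preprint \cite{OA1}. Together with (a), this gives a finitely presented
amenable group with a Cayley graph having no \ghf, as asked for in
\cite[Sect.\ 5]{GL}.

\part{Proof of the main theorem}

\section{Consequences of the absence of a height function}\label{sec:abs}

Both parts of Theorem \ref{main} are proved by contradiction. In this
section and Sections \ref{sec:pfa}--\ref{sec:pfb}, $\Ga$ is amenable,
$q:\Ga\to V$ and $p:V\to\Ga$ are quasi-isometries, and we assume that
\begin{equation}\label{none}
G\text{ has no harmonic, full \ghf.}
\end{equation}
The group $L=\Aut(G)$ is amenable and unimodular. We shall transport
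Hilbert metrics from $G$ to $\Ga$ by averaging. This is a version of
Shalom's induction \cite{Sh}, and the use of Hilbert--Schmidt operators
follows Ozawa \cite{Oz}.

Call a map $b$ from $V$ to a Hilbert space $\sK$ \emph{homogeneous} if
$\|b(\alpha x)-b(\alpha y)\|=\|b(x)-b(y)\|$ for $\alpha\in L$. We may assume
that $b(\id)=0$ and that $b(V)$ has dense span. There is then an orthogonal
representation of $L$ with
$\pi(\alpha)(b(x)-b(y))=b(\alpha x)-b(\alpha y)$. The projection of $b$ to
an invariant subspace is again homogeneous.

\begin{lemma}\label{lem:fd}
If $b$ is homogeneous and $\dim\sK<\oo$, then $b$ is bounded.
\end{lemma}

\begin{proof}
The group $L$ acts on $\sK$ by affine isometries. The kernel is open, since
it contains the pointwise stabilizer of a finite set of vertices. The image
is therefore a discrete amenable group, in which vertex-stabilizers have
finite image. It is finitely generated, because $L$ is generated by one
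stabilizer and a finite set. By the Tits alternative \cite{Ti}, it is
virtually solvable.

If $b$ is unbounded, the image is infinite, and so has a finite-index
normal subgroup mapping onto $\ZZ$. We obtain $\sH\normal L$ of finite
index, and a surjection $\chi:\sH\to\ZZ$ that vanishes on
vertex-stabilizers. Put $F(\alpha o)=\chi(\alpha)$ for $\alpha\in\sH$ and
orbit representatives $o$. Lemma \ref{lem:harm} now contradicts
\eqref{none}.
\end{proof}

Fix finite sets $F_n\subset\Ga$ with $|F_ng\,\triangle\,F_n|=o(|F_n|)$ for
each $g$. Let $\mathsf M$ be the limit of the averages over $F_n$ along a
fixed non-principal ultrafilter. It is a right-invariant mean. For
homogeneous $b$, let
\[
\ell_b(g)^2=\mathsf M_\g\,\|b(q(\g g))-b(q(\g))\|^2 .
\]
The function $\ell_b$ is subadditive. A uniformly Lipschitz sequence of
homogeneous maps $b_n$ has a subsequence whose Gram matrices converge
entrywise. The limit is the Gram matrix of a homogeneous map $b$, which we
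call a \emph{limit} of the sequence. Along the subsequence,
$\ell_{b_n}(g)\to\ell_b(g)$ for each $g$, since only finitely many
$L$-orbits of pairs of vertices are involved.

\begin{proposition}\label{prop:wm}
For every homogeneous $b$, there is a weakly mixing cocycle $\beta$ of
$\Ga$ such that $\ell_b(g)\le\|\beta(g)\|+o(|g|)$ as $|g|\to\oo$.
\end{proposition}

\begin{proof}
Write $\sK=\sK_0\oplus\bigoplus_{j\ge1}\sK_j$, where $\sK_0$ is weakly
mixing and the other summands are invariant and finite-dimensional. The
projection of $b$ to $\bigoplus_{1\le j\le k}\sK_j$ is bounded by Lemma
\ref{lem:fd}. Its projection to $\bigoplus_{j>k}\sK_j$ has Lipschitz
constant tending to $0$ as $k\to\oo$. Together they contribute $o(|g|)$, so
we may assume $\sK=\sK_0$.

Choose $D$ such that $q(\Ga)$ is $D$-dense and $d(q(\g s),q(\g))\le D$ for
$\g\in\Ga$, $s\in S$. Consider the positive operators
\[
T_x=\sum_{y:\,d(x,y)\le D}(b(y)-b(x))\otimes(b(y)-b(x)),\qquad x\in V.
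\]
They satisfy $T_{\alpha x}=\pi(\alpha)T_x\pi(\alpha)^{-1}$. The functions
from $V$ to the Hilbert--Schmidt operators with this equivariance form a
Hilbert space, normed by the value at any one vertex. Averaging over
neighbours is a contraction $P$ of this space. A fixed point of $P$ is
constant on $V$ by strict convexity, so its value commutes with $\pi$ and
is zero. Hence $T$ is a limit of functions $(1-P)T'$. The sum of $(1-P)T'$
over a finite set is at most a constant times the size of its boundary.
Thus the averages of $T$ over any F\o lner sequence of $G$ tend to $0$.

For arbitrary $\g_n$, the $D$-neighbourhoods of $q(\g_nF_n)$ form a
F\o lner sequence with sizes of order $|F_n|$. Since the $T_x$ are positive,
\begin{equation}\label{eq:T}
\sup_\g\Bigl\|\frac1{|F_n|}\sum_{g\in F_n}T_{q(\g g)}\Bigr\|\to0.
\end{equation}

Let $\sL$ be the Hilbert space obtained from the bounded functions
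$\Ga\to\sK$ with the inner product $\mathsf M\langle\cdot,\cdot\rangle$.
Right translation gives an orthogonal representation $\sR$ of $\Ga$ on
$\sL$. The functions $\beta(g):\g\mapsto b(q(\g g))-b(q(\g))$ form a
cocycle with $\|\beta(g)\|=\ell_b(g)$. For bounded $\psi$ and $s\in S$,
\[
\frac1{|F_n|}\sum_{g\in F_n}\langle\sR_g\beta(s),\psi\rangle^2
\le\mathsf M_\g\frac1{|F_n|}\sum_{g\in F_n}
\langle T_{q(\g g)}\psi(\g),\psi(\g)\rangle\to0
\]
by \eqref{eq:T}. By density, the left side tends to $0$ for all
$\psi\in\sL$. Sum it over an orthonormal basis of a finite-dimensional
invariant subspace. The result, for every $n$, is the squared norm of the
projection of $\beta(s)$ to that subspace, which is therefore zero. So the
closed span of $\beta(\Ga)$ is weakly mixing.
\end{proof}

The next lemma is essentially the known fact that controlled groups have
property $H_{\mathrm{FD}}$, see \cite{EO,EZ}. We give a direct proof.

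\begin{lemma}\label{lem:sub}
A weakly mixing cocycle $\beta$ of a controlled group $Q$ satisfies
$\|\beta(x)\|=o(|x|)$.
\end{lemma}

\begin{proof}
With $v$ the left version of the vector in Definition \ref{def:con}, put
\[
z_R=\sum_xv(x)^2\beta(x),\qquad
\Theta_R=R^{-2}\sum_xv(x)^2\beta(x)\otimes\beta(x).
\]
The positive operators $\Theta_R$ have bounded trace. Since
$\pi(s)\beta(x)=\beta(sx)-\beta(s)$, we have
$\|\pi(s)\Theta_R\pi(s)^{-1}-\Theta_R\|=O(1/R)$. Every weak limit point is
thus a trace-class operator commuting with $\pi$, whence $\Theta_R\to0$
weakly. Now
\[
\beta(s)+\pi(s)z_R-z_R=\sum_x\bigl(v(s^{-1}x)^2-v(x)^2\bigr)\beta(x).
\]
By the Cauchy--Schwarz inequality, the square of its inner product with a
fixed vector $\xi$ is at most a constant times
\[
\langle\Theta_R\xi,\xi\rangle+
\langle\Theta_R\pi(s)^{-1}\xi,\pi(s)^{-1}\xi\rangle+R^{-2},
\]
which tends to $0$. Given $\eps>0$, Mazur's theorem provides a convex
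combination $z$ of the $z_R$ with $\|\beta(s)+\pi(s)z-z\|\le\eps$ for all
generators $s$. Hence $\|\beta(x)\|\le\eps|x|+2\|z\|$.
\end{proof}

Lemma \ref{lem:sub} may fail for an extension of a controlled group. It
survives if one is allowed to choose a representative of each coset.

\begin{proposition}\label{prop:lift}
Let $N\normal\Ga$ with $Q=\Ga/N$ controlled, let $b$ be homogeneous, and
let $\eps>0$. For all large $m$, each $x\in B_Q(m)$ has a lift $g\in\Ga$
with $\ell_b(g)<\eps m$.
\end{proposition}

\begin{proof}
Let $\beta$ be as in Proposition \ref{prop:wm}, with representation $\pi$
on $\sL$. Let $\sL^N$ be the space of $N$-fixed vectors and $\sL_1$ its
orthogonal complement. Write $\sL^N=\sL_2\oplus\sL_3$, where $\sL_2$ is the
closed span of the projection of $\beta(N)$ to $\sL^N$. The three subspaces
are invariant, and we write $\beta_i$ for the components of $\beta$. Then
$\beta_3$ is a cocycle of $Q$, to which Lemma \ref{lem:sub} applies.

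The restriction of $\beta_2$ to $N$ is a homomorphism, so the convex hull
of $\beta_2(N)$ is dense in $\sL_2$. For each $s\in S$, there is therefore a
finitely supported random $w_s\in N$ with
$\|\EE\beta_2(w_s)+\beta_2(s)\|\le\eps/4$. Let $w'$ be a symmetric random
element with support $N$, such that $\PP(w'=\id)\ge\frac12$ and
$\EE|w'|^2<\oo$.

Write $x=\bar s_1\cdots\bar s_n$ with $n\le m$. Let $y_1,\dots,y_n$ be
independent, with $y_j$ distributed as the product $w'w_{s_j}s_j$ of
independent factors. Then $g=y_1\cdots y_n$ is a lift of $x$, and
$\EE|g|=O(m)$. Here and below the estimates are uniform in $x$, but may
depend on $\eps$. The vector $\beta_2(g)$ is a sum of $n$ independent terms
with bounded variances and with means of norm at most $\eps/4$. Hence
$\EE\|\beta_2(g)\|\le\eps m/4+O(\sqrt m)$.

We claim that $\EE\|\beta_1(g)\|^2=o(m^2)$. Work in $\sL_1$, where
$P=\EE\pi(w')$ satisfies $0\le P\le1$ and fixes no non-zero vector. Expand
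$\beta_1(g)=\sum_j\pi(y_1\cdots y_{j-1})\beta_1(y_j)$. For fixed $i$ and
$j>i$, the mean inner product of terms $i$ and $j$ is
$\langle\xi_j,\EE\beta_1(y_j)\rangle$, where
\[
\xi_{i+1}=\EE\bigl[\pi(y_i)^{-1}\beta_1(y_i)\bigr],\qquad
\xi_{j+1}=(\EE\pi(y_j))^*\xi_j .
\]
Since $\|\xi_{j+1}\|\le\|P\xi_j\|$,
\[
\sum_j\|(1-P)\xi_j\|^2\le\sum_j\bigl(\|\xi_j\|^2-\|P\xi_j\|^2\bigr)
\le\|\xi_{i+1}\|^2=O(1).
\]
There are at most $|S|$ different vectors $\EE\beta_1(y_j)$, and each is
arbitrarily close to the range of $1-P$. By the Cauchy--Schwarz inequality,
$\sum_j|\langle\xi_j,\EE\beta_1(y_j)\rangle|=o(m)$, and the claim follows.

By Markov's inequality, some realization of $g$ has $|g|=O(m)$ and
$\|\beta_1(g)\|+\|\beta_2(g)\|\le\eps m/2+o(m)$. Since
$\|\beta_3(g)\|=o(m)$, Proposition \ref{prop:wm} completes the proof.
\end{proof}

\section{An entropy estimate for nilpotent groups}\label{sec:ent}

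A \emph{test function} is a non-negative, finitely supported unit vector
$u\in\ell^2(J\times\Ga)$, where $J$ is any set. Let $\Ga$ act on the right
on the second coordinate, and put
\[
\sR_gu(j,\g)=u(j,\g g),\quad \ell_u(g)=\|\sR_gu-u\|,\quad
\size(u)=\max_j\log|\operatorname{supp}u(j,\cdot)|.
\]
The function $\ell_u$ is symmetric and subadditive. If $Y$ has law $u^2$,
then $\ell_u(g)$ is the Hellinger distance $d_{\rm H}$ between $Y$ and $Yg$.
Recall that Markov kernels do not increase $d_{\rm H}$, and that
$\frac12d_{\rm H}^2\le d_{\rm TV}\le d_{\rm H}$. We write $H$ and $I$ for
entropy and mutual information, with natural logarithms.

Let $N\le\Ga$ be nilpotent of class at most $c$, and let
$\Si_0,\Si_1\subset N$ be finite. Let $\sF$ be the free nilpotent group of
class $c$ on the set of letters $\Si_0\sqcup\Si_1$, and let
$\theta:\sF\to N$ be the natural map. Write $\sF_1$ for the normal closure
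of $\Si_1$ in $\sF$, and
\[
\Pi(n)=\theta\{g\in\sF_1:|g|\le n\}.
\]

\begin{lemma}\label{lem:ent}
Let $\delta=3^{-c}/100$, let $M\ge2$ be even, and let $E\ge1$. Suppose a
test function $u$ satisfies $\size(u)\le E$ and
\[
\ell_u(\si)\le\delta\quad(\si\in\Si_0),\qquad
\ell_u(\si^t)\le\delta\quad(\si\in\Si_1,\ 0\le t\le100M).
\]
Then $\log|\Pi(n)|\le CE\log n/\log M$ for $n\ge\max\{E,M\}$, where $C$
depends only on $c$.
\end{lemma}

The proof uses two devices of additive combinatorics, dissociated sets and
Ruzsa's covering argument (see \cite{TV}). For related lower bounds on
F\o lner sets, see \cite{EZ}.

\begin{proof}
Implied constants depend only on $c$, and `polynomial' means at most
$n^{O(1)}$.

\medskip\noindent\emph{Step 1: reduction to one layer.}
Let $\sF_i$ be the intersection of $\sF_1$ with the $i$th term of the lower
central series of $\sF$, and let $\Pi_i(n)=\theta\{g\in\sF_i:|g|\le n\}$.
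Fix $i\le c$. The group $\sF_i/\sF_{i+1}$ is central in $\sF/\sF_{i+1}$. We
write it additively, with $[g]$ for the class of $g$. Let
\[
\sN(t)=\{[g]:g\in\sF_i\cap\ker\theta,\ |g|\le t\}.
\]
These sets are symmetric, and $\sN(t)+\sN(t')\subseteq\sN(t+t')$. We shall
prove:
\begin{equation}\label{eq:cover}
\begin{gathered}
\{[g]:g\in\sF_i,\ |g|\le n\}\text{ is covered by}\\
\exp\bigl(O(E\log n/\log M)\bigr)\text{ translates of }\sN(n^{O(1)}).
\end{gathered}
\end{equation}
If $|g|,|g'|\le n$ and $[g]-[g']\in\sN(t)$, then
$\theta(g)\in\theta(g')\Pi_{i+1}(2n+t)$. So \eqref{eq:cover} gives
$|\Pi_i(n)|\le e^{O(E\log n/\log M)}|\Pi_{i+1}(n^{O(1)})|$. The lemma follows
by iteration, as $\sF_{c+1}$ is trivial.

In Hall's normal form \cite[Chap.\ 11]{Ha}, the exponent of a basic
commutator in a word of length $t$ is at most $(2t)^{O(1)}$. This is
standard for a fixed number of letters. It holds uniformly because the
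exponent is unchanged by deleting all letters absent from that commutator.
We note two consequences. First, the ball of radius $t$ on $l\ge2$ letters
has at most $(2t)^{l^{O(1)}}$ elements. Secondly, call a left-normed
commutator $\ka=[\si_1,\dots,\si_i]$ of letters \emph{special} if
$\si_1\in\Si_1$. If $g\in\sF_i$ and $|g|\le n$, then $[g]$ is a signed sum
of polynomially many classes of special commutators. Indeed, $g$ involves
at most $n$ letters, every commutator in its normal form contains a letter
of $\Si_1$, and the Jacobi identity moves that letter to the front.

For special $\ka$, let $\ka(t)=[\si_1^t,\si_2,\dots,\si_i]$. This is a
product of at most $3^c$ factors $\si_1^{\pm t}$ and $\si_j^{\pm1}$, so
\begin{equation}\label{eq:kt}
[\ka(t)]=t[\ka],\qquad \ell_u(\theta\ka(t))\le1/100
\qquad(0\le t\le100M).
\end{equation}

\medskip\noindent\emph{Step 2: an information inequality.}
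Let $k_0=\lceil10E\rceil$, and let $\ka_1,\dots,\ka_k$ be special
commutators with $k\le k_0$. For $x\in\ZZ^k$, write
$\ka^x=\ka_1^{x_1}\cdots\ka_k^{x_k}$. Choose a polynomial $n_0$ that is at
least four times the lengths of all $\ka^x$ and $\ka_j(t)$ with
$|x_j|,|t|\le101M$.

Let $\sF'$ be the set of elements of $\sF_{i+1}$ that can be written in the
letters of the $\ka_j$. Let $U\in\sF'$ be random, with $\PP(U=g)$
proportional to $\exp(-|g|/(100n_0))$. By the above bound on balls, there
is a polynomial $n_1$ with
\begin{equation}\label{eq:tail}
\PP(|U|>n_1)\le1/(k_0\log M).
\end{equation}
Both $n_0$ and $n_1$ can be fixed independently of the list $(\ka_j)$. Let
$Z$ be uniform on $\{0,\dots,M-1\}^k$, and let $Y$ have law $u^2$, with
$U,Z,Y$ independent. Put $W=\theta(U\ka^Z)$ and $\sI=I(Z;W)$. We claim that
\begin{equation}\label{eq:info}
\sI\le E+\tfrac1{20}k+\tfrac1{100}\sI .
\end{equation}

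The pair $(YW,Y)$ determines $W$. Also $H(Y\mid YW)\le E$, since $YW$
determines the $J$-coordinate of $Y$. Hence $\sI\le E+I(Z;YW)$. Let
$w_j=\ka_1^{Z_1}\cdots\ka_{j-1}^{Z_{j-1}}$ and
$W_j=\theta(Uw_j\ka_j^{Z_j})$. The chain rule, applied in the order
$Z_k,\dots,Z_1$, gives
\[
\sI=\sum_jI(Z_j;W_j),\qquad I(Z;YW)=\sum_jI(Z_j;YW_j).
\]
It is thus enough to show that
$I(Z_j;YW_j)\le\frac1{20}+\frac1{100}I(Z_j;W_j)$.

Let $\zeta$ and $\zeta'$ be further independent variables, uniform on the
integers of $[0,100M)$ and $[0,101M)$. By \eqref{eq:kt}, the pointwise
minimum of the laws of $Y$ and $Y\theta\ka_j(\zeta)$ has mass at least
$0.99$. So $Y$ is a mixture of variables $Y_0$ and $Y_1$, where $Y_1$ has
weight at most $0.01$, and the law of $Y_0$ is at most $1/0.99$ times that
of $Y\theta\ka_j(\zeta)$. By data processing,
$I(Z_j;Y_1W_j)\le I(Z_j;W_j)$.

To treat $Y_0$, fix $0\le z<M$ and write
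\[
\ka_j(\zeta)\,Uw_j\ka_j^z=U^*w_j\ka_j^{\zeta+z},\qquad
U^*=\ka_j(\zeta)\,Uw_j\ka_j^{-\zeta}w_j^{-1}.
\]
Given $\zeta$ and $w_j$, the map $U\mapsto U^*$ is a bijection of $\sF'$, by
\eqref{eq:kt} and centrality. It changes lengths by at most $n_0$, so the
conditional law of $U^*$ is at most $e^{0.01}$ times the law of $U$. The law
of $\zeta+z$ is at most $1.01$ times that of $\zeta'$. Therefore, given
$Z_j=z$, the law of $Y_0W_j$ is at most $1.01e^{0.01}/0.99<e^{1/20}$ times
that of $Y\theta(Uw_j\ka_j^{\zeta'})$. The latter does not depend on $z$, so
$I(Z_j;Y_0W_j)\le\frac1{20}$. Mutual information is convex in the channel,
and \eqref{eq:info} follows.

\medskip\noindent\emph{Step 3: choice of the list.}
Put $n_2=2(n_0+n_1)$. Call the list \emph{dissociated} if
$[\ka^x]\notin\sN(n_2)$ for all non-zero $x\in\{-1,0,1\}^k$. Choose a
dissociated list with $k\le k_0$ as large as possible. For $w\in N$, let
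\[
X_w=\bigl\{x\in\{0,\dots,M-1\}^k:\theta(g\ka^x)=w
\text{ for some }g\in\sF',\ |g|\le n_1\bigr\}.
\]
If $x,x'\in X_w$, then $[\ka^{x-x'}]\in\sN(n_2)$. So, on the event
$|U|\le n_1$, the vector $Z$ is determined by $W$ and
$\lfloor Z/2\rfloor$. Fano's inequality and \eqref{eq:tail} give
\[
\sI\ge I(Z;W\mid\lfloor Z/2\rfloor)\ge k\log2-2.
\]
With \eqref{eq:info}, this yields $k\le5E<k_0$ and $\sI=O(E)$.

The list therefore has no dissociated extension. So the class of each
special commutator lies in $[\ka^x]+\sN(n_2)$ for some
$x\in\{-1,0,1\}^k$. Consequently, each class in \eqref{eq:cover} lies in
$[\ka^x]+\sN(n^{O(1)})$ for some $x$ with $\|x\|_\oo<M^a$, where
$a=O(\log n/\log M)$ is an integer.

\medskip\noindent\emph{Step 4: covering.}
By \eqref{eq:tail} again,
\[
k\log M-\sI=H(Z\mid W)\le2+\max_w\log|X_w|.
\]
Hence some $X=X_w$ has $|X|\ge M^ke^{-O(E)}$. Let
$T\subseteq\{0,\dots,M-1\}^k$ be maximal such that the sets $t+X$,
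$t\in T$, are disjoint. Then $|T|\le(2M)^k/|X|=e^{O(E)}$ and
$\{0,\dots,M-1\}^k\subseteq T+X-X$. Expand the positive and negative parts
of $x$ in base $M$, and apply this inclusion to each vector of digits. The
classes $[\ka^x]$ with $\|x\|_\oo<M^a$ are then covered by $|T|^{2a}$
translates of $\sN(2aM^an_2)$. This proves \eqref{eq:cover}.
\end{proof}

\section{Proof of Theorem \ref{main}(a)}\label{sec:pfa}

Assume \eqref{none}, and let $Q=\Ga/N$. Constants $C$ may change from line
to line, but do not depend on the parameters $\eps$, $K$, $m$, $r$ below.
Define
\[
\Phi(r)=\min\{\size(u):\ell_u(s)\le1/r\text{ for all }s\in S\},
\]
which is finite by amenability. We shall average an optimal test function
over $L$, and then use Lemma \ref{lem:ent} to improve it by more than is
possible.

For any test function,
$\sum_g\langle\sR_gu,u\rangle=\sum_j\|u(j,\cdot)\|_1^2\le e^{\size(u)}$.
Therefore
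\begin{equation}\label{eq:count}
|\{g:\ell_u(g)\le1\}|\le2e^{\size(u)},\qquad\text{whence}\qquad
|B_\Ga(r)|\le2e^{\Phi(r)}.
\end{equation}

\begin{lemma}\label{lem:flat}
Let $\eps>0$. Every sequence of values $r\to\oo$ has a subsequence for
which there exist an integer $m\ge1$ and a section $\tau:Q\to\Ga$, both
independent of $r$, and test functions $u=u_r$ satisfying
\[
\size(u)\le\Phi(r)+C,\qquad \ell_u(g)\le\frac{C|g|}r,\qquad
\ell_u(\tau(x))\le\frac{\eps(|x|+m)}r
\]
for all $g\in\Ga$ and $x\in Q$.
\end{lemma}

\begin{proof}
Let $u'$ attain $\Phi(r)$, and put $f(j,x)=u'(j,p(x))$ for $x\in V$. Since
$p$ is Lipschitz with bounded fibres, each $f(j,\cdot)$ has support of
cardinality at most $Ce^{\Phi(r)}$, and
\[
\sum_j\sum_{x\sim y}(f(j,x)-f(j,y))^2\le C/r^2 .
\]
Since $p(V)$ is $C$-dense, $1\le C\|f\|^2+C/r^2$. For large $r$, we may
therefore rescale $f$ to a unit vector and keep these bounds.

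Give the stabilizers in $L$ Haar measure $1$. By unimodularity, each set
$\{\lambda:\lambda x=y\}$ has measure $1$. The unit vectors
$b_r(x):(j,\lambda)\mapsto f(j,\lambda x)$ in $L^2(J\times L)$ thus define a
homogeneous map with Lipschitz constant at most $C/r$. Pass to a
subsequence along which $rb_r$ has a limit $b$. Proposition
\ref{prop:lift} gives $m$, and lifts $\tau(x)$ of the $x\in B_Q(m)$, such
that $\ell_{b_r}(\tau(x))<\eps m/r$ for all large $r$ in the subsequence.
For other $x$, let $\tau(x)$ be a product of $\lceil|x|/m\rceil$ of these
lifts.

For $F=F_n$, let
$u((j,\lambda),\g)=|F|^{-1/2}f(j,\lambda q(\g))1_F(\g)$. This is a unit
vector with only finitely many distinct sections $u((j,\lambda),\cdot)$.
By merging equal sections we may regard it as a test function, of size at
most $\Phi(r)+C$. Moreover,
\[
\ell_u(g)^2\le\frac1{|F|}\sum_{\g\in F}\|b_r(q(\g g))-b_r(q(\g))\|^2
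+\frac{|Fg\,\triangle\,F|}{|F|}.
\]
The right side tends to $\ell_{b_r}(g)^2$ along the ultrafilter. A suitable
$n$ therefore gives $\ell_u\le C/r$ on $S$, and $\ell_u\le\eps m/r$ on
$\tau(B_Q(m))$. The claims follow by subadditivity.
\end{proof}

\medskip\noindent{\bf Suppose $\Ga$ is virtually nilpotent.}
Then $\Ga$ is controlled, so we may take $N$ trivial, and
$e^{\Phi(r)}\le|B_\Ga(Cr)|$. Lemma \ref{lem:flat} and \eqref{eq:count} give
$|B_\Ga(r/(2\eps))|\le C|B_\Ga(Cr)|$ for some large $r$. This is false for
small $\eps$, because the first ball contains of order $1/\eps$ disjoint
translates of the second, centred along a geodesic.

\medskip\noindent{\bf Suppose $\Ga$ has exponential growth.}
By \eqref{eq:count}, $\Phi(r)\ge r/C$ for large $r$. We claim that, for
every $K\ge1$ and all $r\ge r_0(K)$,
\begin{equation}\label{eq:rec}
\Phi(Kr/C)\le C\,\Phi(r)\,\frac{\log\Phi(r)}{\log r}.
\end{equation}
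Let $\delta$ be as in Lemma \ref{lem:ent}, and $\eps=\delta/(3K)$. It is
enough to prove \eqref{eq:rec} for large $r$ in any subsequence supplied by
Lemma \ref{lem:flat}. Take $m$, $\tau$, $u$ from that lemma, and let
$E=\Phi(r)+C$ bound $\size(u)$. We modify $u$ three times.

\medskip\noindent\emph{Localization in $Q$.}
Let $R=Kr$, let $v$ be as in Definition \ref{def:con}, and put
\[
u_1((j,y),\g)=u(j,\tau(y)\g)\,v(\bar\g),\qquad y\in Q.
\]
Under the substitution $\g'=\tau(y)\g$, this becomes
$u(j,\g')v(y^{-1}\bar\g')$. Summing first over $y$, we see that $u_1$ is a
test function with
\[
\size(u_1)\le E,\qquad \ell_{u_1}(g)\le\ell_u(g)+C|\bar g|/R .
\]
It is supported where $|\bar\g|\le R$.

\medskip\noindent\emph{Smoothing in $N$.}
The finite sets
\[
A_0=\tau(B_Q(m+1)),\qquad
A_1=\{\tau(\bar sx)^{-1}s\tau(x):x\in B_Q(m),\ s\in S\}\subset N
\]
do not depend on $r$. Let
\[
\Si_i=\{\tau(x)g\tau(x\bar g)^{-1}:x\in B_Q(R),\ g\in A_i\}\subset N,
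\qquad i=0,1,
\]
and let $M=2\lceil\sqrt r\rceil$. By Lemma \ref{lem:flat},
$\ell_u\le2\eps K+o(1)$ on $\Si_0$. For $\si=\tau(x)g\tau(x)^{-1}\in\Si_1$
and $t\le100M$, we have likewise
$\ell_u(\si^t)\le2\ell_u(\tau(x))+t\ell_u(g)\le2\eps K+o(1)$. Lemma
\ref{lem:ent} thus applies to $u$, and gives
\[
\log|\Pi(n)|\le CE\log E/\log r,\qquad n=\lceil E^7\rceil .
\]
Since $E\ge r/C$, there exists $t\le n-2$ with
$|\Pi(t+2)|\le(1+r^{-4})|\Pi(t)|$. Otherwise $\log|\Pi(n)|$ would be at
least $E^3/C$. Let $U$ be uniform on $\Pi(t)$. Its law changes by at most
$r^{-4}$ in total variation under conjugation by an element of $\Si_0$, or
under right multiplication by an element of $\Si_1$.

Apply to the law $u_1^2$ the Markov kernel that sends $\g=w\tau(x)$, where
$w\in N$, to $\g^*=wU\tau(x)$. Call the resulting law $u_2^2$. Let
$|x|\le R$ and $\si=\tau(x)g\tau(x\bar g)^{-1}$. Then
\[
\g^*g=wU\si\tau(x\bar g),\qquad (\g g)^*=w\si U\tau(x\bar g).
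\]
Hence $\g^*g$ is within total variation distance $r^{-4}$ of $(\g g)^*$ if
$g\in A_0$, and of $\g^*$ if $g\in A_1$. For large $r$, it follows that
\begin{alignat*}{2}
\ell_{u_2}(g)&\le\ell_{u_1}(g)+2r^{-2}\le Cm/(Kr),\qquad&&g\in A_0,\\
\ell_{u_2}(g)&\le2r^{-2},&&g\in A_1.
\end{alignat*}
Also, $\size(u_2)\le E+\log|\Pi(n)|$.

\medskip\noindent\emph{Averaging over $Q$.}
Let $\nu$ be the square of the left version of the vector in Definition
\ref{def:con}, for radius $m$. It is a probability measure on $B_Q(m)$ with
$\sum_x|\nu(\bar s^{-1}x)-\nu(x)|\le C/m$. Put
$u_3=\sum_x\nu(x)\sR_{\tau(x)}u_2$. Since
$s\tau(x)\in\tau(\bar sx)A_1$, the vector $\sR_su_3-u_3$ is within
$2r^{-2}$ of
\[
\sum_x\bigl(\nu(\bar s^{-1}x)-\nu(x)\bigr)\bigl(\sR_{\tau(x)}u_2-u_2\bigr).
\]
Its norm is therefore at most $C/(Kr)$ for large $r$. Furthermore
$\|u_3\|\to1$, and the test function $u_3/\|u_3\|$ has size at most
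$\size(u_2)+\log|B_Q(m)|$. As $m$ is fixed and $\Phi(r)\ge r/C$, this proves
\eqref{eq:rec}.

\medskip
To finish, let $a(r)=\log\Phi(r)/\log r$, so that $\liminf a(r)\ge1$. Fix
the constant $C$ of \eqref{eq:rec}, and take $K=Ce^{2C}$. Taking
logarithms, and using $\log(Ca)\le Ca$, we obtain
\[
a(e^{2C}r)\le a(r)\,\frac{\log r+C}{\log r+2C}
\]
for all large $r$. The product of these factors over $r=e^{2Cj}r_0$,
$j\ge0$, is zero. This contradicts $\liminf a(r)\ge1$. \qed

\section{Proof of Theorem \ref{main}(b)}\label{sec:pfb}

Assume \eqref{none}. If $Q'\le Q$ has finite index $k$, then $A^k\wr Q'$
has finite index in $A\wr Q$. We may therefore assume there is a non-zero
homomorphism $\chi:Q\to\ZZ$, which we regard also as a function on $\Ga$.

An element $\g\in\Ga$ consists of a position $\bar\g\in Q$ and a finitely
supported configuration of lamps $f_\g:Q\to A$. We use the generators of
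$Q$ and of the copy of $A$ at $\id$. Thus a step either moves the position
or changes the lamp at the current position.

Let $\eta>0$ be small. Positive constants $c,C,c_1,C_1$ do not depend on
$\eta$, or on the parameters $m$ and $D$ below. We shall find a path along
which $\chi$ grows linearly, but whose image under a quasi-isometry stays
over a small part of $Q$. The image has distant parallel copies, and the
original path cannot.

\medskip\noindent\emph{Step 1: the path.}
For $D\ge1$, let $v$ be the left version of the vector in Definition
\ref{def:con}, for radius $D$. For $\g\in\Ga$, let $v_\g$ be its left
translate by $\bar\g$. Average $\|v_{p(\lambda x)}-v_{p(\lambda y)}\|^2$
over $\lambda\in L$ with a right-invariant mean. The result is an invariant
kernel of negative type, so it equals $\|b_D(x)-b_D(y)\|^2$ for a
homogeneous map $b_D$. This map is $C/D$-Lipschitz. Let $D\to\oo$ along a
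sequence for which $Db_D$ has a limit $b$, and let $\beta$ be as in
Proposition \ref{prop:wm}.

Let $X_m$ be a random walk whose step $\xi$ has support $S$ and
$\EE\chi(\xi)>0$. The contraction $P=\EE\pi(\xi)$ fixes no non-zero vector,
by strict convexity and weak mixing. The cross-terms in
$\EE\|\beta(X_m)\|^2$ are
$\langle\EE[\pi(\xi)^{-1}\beta(\xi)],P^{j-i-1}\EE\beta(\xi)\rangle$ for
$i<j$. The mean ergodic theorem gives $\EE\|\beta(X_m)\|^2=o(m^2)$. By the
law of large numbers, for large $m$ there exists $g$ with
\begin{equation}\label{eq:g}
|g|\le m,\qquad \chi(g)\ge cm,\qquad \ell_b(g)<\eta m/2 .
\end{equation}
We may assume that the product of the $f_g(\bar g^{\,i})$, $i\in\ZZ$, in
decreasing order of $i$, is not the identity. If it is, multiply $g$ on the
left by a generator of $A$; this alters the quantities in \eqref{eq:g} by
$O(1)$. Fix $m$ and $g$. There is then an $i_0$ such that, for $i\ge i_0$,
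\begin{equation}\label{eq:lit}
f_{g^j}(\bar g^{\,i})=\id\ \text{ if }0\le j\le i-i_0,\qquad
f_{g^j}(\bar g^{\,i})\ne\id\ \text{ if }j\ge i+i_0 .
\end{equation}

Take $D$ large in the sequence, and let $n=\lfloor D/(\eta m)\rfloor$. Then
$n\ell_{b_D}(g)\le\frac12$. The maps $\phi(\cdot)=p(\lambda q(\g\,\cdot))$,
for $\lambda\in L$ and $\g\in\Ga$, are quasi-isometries of $\Ga$ with
uniform constants. By the Cauchy--Schwarz inequality, the mean of
$\sum_{j<n}\|v_{\phi(g^{j+1})}-v_{\phi(g^j)}\|$ over $\lambda$ and $\g$ is
at most $\frac12$. Fix $\phi$ for which this sum is less than $1$. The
support of each $v_{\phi(g^j)}$, $0\le j\le n$, then meets that of
$v_{\phi(\id)}$. So the positions of all the $\phi(g^j)$ lie within $2D$ of
that of $\phi(\id)$.

\medskip\noindent\emph{Step 2: parallel copies.}
Choose $z\in Q$ at distance $\lceil3D\rceil$ from the position of
$\phi(\id)$. Geodesics between consecutive points $\phi(g^j)$ have length at
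most $Cm<D$, so their positions avoid $z$. In particular, the lamp at $z$
has the same value in every $\phi(g^j)$. Let $(a_t)_{t\ge0}$ be a geodesic
ray from the identity in $A$. Multiply the lamp of $\phi(g^j)$ at $z$ on the
right by $a_t$, apply a quasi-inverse of $\phi$, and call the result
$\Psi(j,t)$. After a bounded change, $\Psi(j,0)=g^j$. We have
\begin{equation}\label{eq:grid}
\begin{gathered}
d(\Psi(j,t),\Psi(j+1,t))\le Cm,\qquad
d(\Psi(j,t),\Psi(j,t'))\le C(|t-t'|+D),\\
d(\Psi(j,t),g^{j'})\ge ct-C\qquad(0\le j,j'\le n).
\end{gathered}
\end{equation}
Consider the grid $\{0,\dots,n\}\times\{0,\dots,T\}$, where
$T=\lfloor c_1D/\eta\rfloor$. Since $n\chi(g)\ge cD/\eta$, we may fix $c_1$
such that, for small $\eta$, we have $\chi\circ\Psi<n\chi(g)/3$ on the left
side of the grid and $\chi\circ\Psi>2n\chi(g)/3$ on the right side.

Let $y$ lie between these two values. Call an edge of the grid
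\emph{marked} if $\chi\circ\Psi<y$ at exactly one of its ends. Each unit
square has an even number of marked edges, the left and right sides have
none, and the bottom has an odd number. So some chain of squares,
consecutive ones sharing a marked edge, joins the bottom to the top. By
\eqref{eq:grid}, a point $g^j$ is therefore joined to a point $\Psi(j',T)$
by a path in $\Ga$ on which $|\chi-y|\le C_1D$.

Apply this to values $y_1<\dots<y_k$ with spacing $10C_1D$, where
$k\ge c/\eta$. We obtain points $\alpha_i=g^{j_i}$ in the bottom row and
$\alpha_i'$ in the top row, whose lamps agree outside
$Z_i=\{x\in Q:|\chi(x)-y_i|\le C_1D\}$.

\medskip\noindent\emph{Step 3: the top row is too long.}
Let $i<l$, and let $\omega$ be a geodesic from $\alpha_i'$ to $\alpha_l'$,
with length $|\omega|$. Choose $j$ with $j\chi(g)$ nearest to $y_i+5C_1D$.
The site $\bar g^{\,j}$ lies outside $Z_i\cup Z_l$. By \eqref{eq:lit}, its
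lamp differs in $\alpha_i$ and $\alpha_l$, and hence in $\alpha_i'$ and
$\alpha_l'$. So the position along $\omega$ visits $\bar g^{\,j}$. Note
also that $\alpha_l'$, $\alpha_l$, and $g^j$ have the same lamps on $Z_i$,
because $D$ is large compared with $m$.

We can now travel from $\alpha_i'$ to $\alpha_i$ in three stages. First
follow $\omega$, omitting all changes to lamps outside $Z_i$. The lamps now
agree with those of $g^j$ on $Z_i$, and with those of $\alpha_i$ elsewhere.
Next, move the position to $\bar g^{\,j}$, in at most $|\omega|$ steps.
Finally follow a word for $g^{j_i-j}$, again omitting changes outside
$Z_i$. This takes at most $(j-j_i)m\le CD$ steps and ends at $\alpha_i$. By
\eqref{eq:grid},
\[
cT-C\le d(\alpha_i',\alpha_i)\le2|\omega|+CD .
\]
For small $\eta$, the $k$ points $\alpha_i'$ are thus at mutual distances at
least $cD/\eta$. They all lie on the top row, which has length at most
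$Cnm\le CD/\eta$. Hence $k\le C$, which contradicts $k\ge c/\eta$ when
$\eta$ is small enough. \qed

\end{document}
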